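\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\LL}{{\mathcal L}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\hk}{\hat{k}}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\nid}{\noindent}

\title{{\bf On Linearized 2D Euler Equations: A Monotone Quantity and
The Spectra of The Invariant Subsystems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Li's spectral theorem for the
two-dimensional Euler equation linearized at a single Fourier mode. The
difficulty in that theorem is to show that the essential spectrum of each
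invariant subsystem carries neither eigenvalues nor residual spectrum. We
exhibit a quadratic quantity whose increments along the spectral recurrence
are sums of two squares. It excludes both at once, in the interior and at the
endpoints of the spectral band. The only result quoted in the proof is Weyl's
theorem on compact perturbations. The original statement needs one correction,
which we make: zero is an embedded eigenvalue exactly when the subsystem
contains a mode on the boundary of the unstable disk.
\end{abstract}

\section{Introduction}

In \cite{Li00}, Li studied the 2D Euler equation on the torus, linearized at a
steady state whose only Fourier modes are $\pm p$. The linearization splits
into subsystems, one for each lattice line $\hk+\ZZ p$, and each subsystem is
generated by a bounded operator $\LL_A$ on $\ell_2$. His main result, the
Spectral Theorem of $\LL_A$ \cite[Theorem VI.5]{Li00}, makes the following
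claims.
\begin{enumerate}
\item If the line misses the disk $|k|\leq |p|$, the whole spectrum is
continuous spectrum, and it is an explicit segment $C_B$ of the imaginary axis.
\item If the line meets the disk, the essential spectrum and the continuous
spectrum both equal $C_B$, there is no residual spectrum, and the eigenvalues
are symmetric about both axes.
\end{enumerate}
The argument uses continued fractions in the manner of Meshalkin and Sinai
\cite{MS61}, an explicit Green's function for a fourth order difference
equation, the Riesz convexity theorem, and Weyl's theorem. Its last step takes
the essential spectrum and the point spectrum to be disjoint. This is not true
in general, so eigenvalues embedded in $C_B$ need a separate argument.

In \cite{LLS04}, Latushkin, Li and Stanislavova found the essential spectrum
much more quickly, by Fourier series and Weyl's theorem. They also proved the
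symmetry of the nonimaginary eigenvalues and bounded their number. They did not
decide which points of $C_B$ belong to the continuous spectrum. The
nonimaginary eigenvalues were studied further in \cite{DMW16} \cite{DLMVW19},
and were counted by Dullin and Marangell \cite{DM21}.

In \cite{LX19}, Lin and Xu excluded nonzero embedded eigenvalues for the
Kolmogorov flow. They pass to the Rayleigh equation, which is singular at the
critical layers, and use a separate lemma saying that the wave speed of a
neutral $H^2$ solution must be the inflection value of the profile. The absence
of such eigenvalues is therefore a known phenomenon. The shortest earlier route
to Li's theorem that we know of is to combine \cite{LLS04} with a lemma of this
kind, adapted to the quasi-periodic boundary conditions of a general lattice
line, and then to treat the adjoint operator.

In this paper, we replace that analysis by one algebraic identity,
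(\ref{key}) below. It needs no continued fractions, no asymptotics of
solutions and no differential equations. It makes no distinction between the
interior and the endpoints of $C_B$, or between lines that meet the disk and
lines that miss it. We obtain all of Li's claims, apart from one point at which
the second claim is false as printed: if the lattice line contains a mode with
$|k|=|p|$, then $0\in C_B$ is an eigenvalue.

Two parts of our approach come from earlier work. The factorization of
$\LL_A$, the use of Weyl's theorem and the symmetry argument follow
\cite{Li00} \cite{LLS04}. The identity (\ref{key}) is a pointwise version, in
Fourier space, of the integral identity behind Howard's semicircle theorem
\cite{How61}; see Remark \ref{howard}. Excluding embedded eigenvalues by a
monotone weighted energy is also an old idea for Schr\"odinger operators
\cite{Kat59}. Our contribution is the pointwise identity, and the observation
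that it settles the point spectrum and the residual spectrum on $C_B$ together.

We end this section by recalling the equation. With $2\pi$-periodic stream
function $\Psi$ and vorticity $\Omega=\Delta\Psi$, the 2D Euler equation is
$\Omega_t=\Psi_y\Omega_x-\Psi_x\Omega_y$. The Fourier coefficients $\om_k$ of
$\Omega$, $k\in\ZZ^2\setminus\{0\}$, satisfy
\begin{equation}
\dot{\om}_k=\sum_{l+m=k}A(l,m)\,\om_l\,\om_m\ ,\qquad
A(l,m)=\frac12\left(|m|^{-2}-|l|^{-2}\right)\det(l,m)\ .
\label{euler}
\end{equation}

Section II sets up the operator, Section III proves the key lemma, and
Section IV derives the spectral theorem from it. Section V concludes.

\section{The Setting of the Problem}

Fix $p\in\ZZ^2\setminus\{0\}$ and $\Gamma=|\Gamma|e^{i\gamma}$. The state with
$\om_p=\Gamma/2$, $\om_{-p}=\bar{\Gamma}/2$ and no other modes is a fixed point
of (\ref{euler}). Linearizing there gives the equation studied in \cite{Li00},
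\begin{equation}
\dot{\om}_k=A(p,k-p)\,\Gamma\,\om_{k-p}+A(-p,k+p)\,\bar{\Gamma}\,\om_{k+p}\ .
\label{lin}
\end{equation}

\begin{definition}[The Class and The Disk]
The class of $\hk\in\ZZ^2\setminus\{0\}$ and the closed disk are
\[
\Sigma_{\hk}=\{\hk+np\mid n\in\ZZ\}\setminus\{0\}\ ,\qquad
\bar{D}_{|p|}=\{k\in\ZZ^2\setminus\{0\}\mid |k|\leq|p|\}\ .
\]
\end{definition}
Equation (\ref{lin}) couples only modes of the same class. If $\Gamma=0$ or
$\hk$ is parallel to $p$, the subsystem of $\Sigma_{\hk}$ is $\dot{\om}=0$,
and its spectrum is the single eigenvalue $0$. {\em From now on we assume that
$\Gamma\neq0$ and $\det(p,\hk)\neq0$.} Put
\[
\xi_n=n+\frac{\hk\cdot p}{|p|^2}\ ,\qquad
h=\frac{\det(p,\hk)}{|p|^2}\neq0\ ,\qquad
b=-\frac12|\Gamma|h\neq0\ .
\]
Resolving $\hk+np$ along and across $p$, we have
\begin{equation}
q_n:=\frac{|\hk+np|^2}{|p|^2}=\xi_n^2+h^2\ ,\qquad
\xi_{n\pm1}=\xi_n\pm1\ .
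\label{pyth}
\end{equation}
Define bounded self-adjoint operators $T$ and $R$ on $\ell_2=\ell_2(\ZZ)$ by
\[
(Tz)_n=z_{n+1}+z_{n-1}\ ,\qquad (Rz)_n=r_nz_n\ ,\qquad r_n=1-\frac{1}{q_n}\ .
\]
The number $r_n$ is positive, zero or negative according as $|\hk+np|$ is
greater than, equal to or less than $|p|$. Since
$|\Gamma|A(\pm p,\hk+np)=\pm b\,r_n$, the unitary change of variables
$z_n=e^{in(\pi/2-\gamma)}\om_{\hk+np}$ turns the subsystem of $\Sigma_{\hk}$
into
\begin{equation}
\dot{z}=\LL_Az\ ,\qquad \LL_A=ib\,TR\ .
\label{LA}
\end{equation}
Up to a relabeling of the indices, this is the operator $\LL_A$ of
\cite{Li00}, with the same constant $b$. As there, we write
\[
C_B=\{\,iy\mid -2|b|\leq y\leq 2|b|\,\}\ .
\]

\begin{definition}[The Parts of the Spectrum]
Let $L$ be a bounded operator and let $\lambda$ be in its spectrum $\sg(L)$.
Then $\lambda$ is in the point spectrum $\sg_p(L)$ if $L-\lambda$ is not
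injective. If $L-\lambda$ is injective, then $\lambda$ is in the continuous
spectrum $\sg_c(L)$ when the range of $L-\lambda$ is dense, and in the residual
spectrum $\sg_r(L)$ otherwise. The essential spectrum $\sg_{\ess}(L)$ is
$\sg(L)$ with the isolated eigenvalues of finite algebraic multiplicity
removed.
\label{parts}
\end{definition}
These are the conventions of \cite{Li00} and \cite{RS78}.

\section{The Neutral Modes of the Invariant Subsystems: A Monotonicity Study}

In this section, we study $RT$, the adjoint of $TR$.

\begin{lemma}[No Real Eigenvalues]
If $\mu$ is real, $u\in\ell_2$ and $RTu=\mu u$, then $u=0$.
\label{main}
\end{lemma}

\nid Proof: The equation has real coefficients, so we may assume that $u$ is
real. Put
\[
w_n=u_{n+1}+u_{n-1}\ ,\qquad d_n=u_{n+1}-u_{n-1}\ ,\qquad v_n=w_n-\mu u_n\ .
\]
The equation $(1-1/q_n)w_n=\mu u_n$ then reads
\begin{equation}
w_n=q_nv_n=(\xi_n^2+h^2)\,v_n\ .
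\label{ray}
\end{equation}
Consider the quantity
\[
G_n=2\xi_nu_n^2+2\xi_{n+1}u_{n+1}^2-\mu\,(\xi_n+\xi_{n+1})\,u_nu_{n+1}\ .
\]
We use $\xi_{n\pm1}=\xi_n\pm1$, the relations $w_nd_n=u_{n+1}^2-u_{n-1}^2$ and
$w_n^2+d_n^2=2u_{n+1}^2+2u_{n-1}^2$, and in the last step (\ref{ray}):
\begin{align}
G_n-G_{n-1}
&=2(\xi_n+1)u_{n+1}^2-2(\xi_n-1)u_{n-1}^2-\mu u_n(2\xi_nd_n+w_n)\nonumber\\
&=2\xi_nw_nd_n+w_n^2+d_n^2-\mu u_n(2\xi_nd_n+w_n)\nonumber\\
&=d_n^2+v_n(2\xi_nd_n+w_n)\nonumber\\
&=(d_n+\xi_nv_n)^2+h^2v_n^2\ .
\label{key}
\end{align}
Thus $G_n$ is nondecreasing. On the other hand,
$|G_n|\leq C(1+|n|)(u_n^2+u_{n+1}^2)$ for a constant $C$, so that
\[
\sum_{n\in\ZZ}\frac{|G_n|}{1+|n|}<\infty\ .
\]
If some $G_m$ were positive, the terms with $n\geq m$ would make this series
diverge. If some $G_m$ were negative, the terms with $n\leq m$ would. Hence
$G_n=0$ for all $n$. Since $h\neq0$, (\ref{key}) gives $v_n=d_n=0$, and then
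(\ref{ray}) gives $w_n=0$. Therefore $u_{n+1}=(w_n+d_n)/2=0$ for all $n$.
$\Box$

\medskip
The next two remarks are explanatory, and are not used in any proof.

\begin{remark}
{\em Identify a sequence $u_n$ with the function $u(y)=\sum_n u_ne^{i\xi_ny}$.
Then $T$ is multiplication by $U=2\cos y$, (\ref{ray}) is the Rayleigh equation
for the stream function $v=(U-\mu)u$, and $u=v/(U-\mu)$ is Howard's variable.
Summing (\ref{key}) over $n$ formally gives Howard's identity \cite{How61},
\[
\int_0^{2\pi}(U-\mu)^2\left(|u'|^2+h^2|u|^2\right)dy=0\ .
\]
For $\mu$ in the range of $U$, the usual derivation of this identity requires
control of $u$ near the points where $U=\mu$. The pointwise form (\ref{key})
requires no such control.}
\label{howard}
\end{remark}

\begin{remark}
{\em The lemma cannot be proved by asymptotics at one end of the line. For
$\mu=2$, the sequence $u_n=q_n-1$ solves (\ref{ray}). Reduction of order gives,
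for large $n$, the second solution
$u_n\sum_{m\geq n}(u_mu_{m+1})^{-1}\sim1/(3n)$, which is square summable at
$+\infty$. The monotonicity of $G_n$ is what connects the two ends.}
\end{remark}

\section{The Spectra of the Invariant Subsystems: A Compact Perturbation Study}

We quote one standard result \cite[Section XIII.4, Theorem XIII.14]{RS78}.

\begin{theorem}[Weyl's Theorem]
Let $S$ be a bounded self-adjoint operator on a Hilbert space, and let $K$ be a
compact operator, not necessarily self-adjoint. Then
$\sg_{\ess}(S+K)=\sg_{\ess}(S)$.
\end{theorem}

\begin{theorem}[Li's Spectral Theorem]
For every class not parallel to $p$, the operator $\LL_A$ satisfies
$\sg_{\ess}(\LL_A)=C_B$ and $\sg_r(\LL_A)=\emptyset$. Its point spectrum is
symmetric about the real axis and about the imaginary axis, and contains no
nonzero point of the imaginary axis. Moreover:
\begin{enumerate}
\item If $\Sigma_{\hk}\cap\bar{D}_{|p|}=\emptyset$, then
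$\sg(\LL_A)=\sg_c(\LL_A)=C_B$.
\item If $\Sigma_{\hk}\cap\bar{D}_{|p|}\neq\emptyset$, then
$\sg_c(\LL_A)=C_B$, unless $\Sigma_{\hk}$ contains a mode with $|k|=|p|$. In
that case $0$ is an eigenvalue and $\sg_c(\LL_A)=C_B\setminus\{0\}$.
\end{enumerate}
\label{spec}
\end{theorem}

\nid Proof: By (\ref{LA}) it suffices to study $M=TR$. Multiplication by $ib$
takes $[-2,2]$ to $C_B$, takes the real axis to the imaginary axis, and
preserves symmetry about both axes.

\smallskip
{\em The essential spectrum.} By Fourier series, $T$ is unitarily equivalent to
multiplication by $2\cos y$ on $L^2(0,2\pi)$, so $\sg_{\ess}(T)=[-2,2]$. The
diagonal operator $R-I$ is compact because $r_n\to1$ as $|n|\to\infty$, and so
is $M-T=T(R-I)$. By Weyl's theorem, $\sg_{\ess}(M)=[-2,2]$. In particular,
every point of $\sg(M)$ outside $[-2,2]$ is an eigenvalue.

\smallskip
{\em The residual spectrum.} For real $\mu$, the operator $(M-\mu)^*=RT-\mu$ is
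injective by Lemma \ref{main}, so $M-\mu$ has dense range. With the previous
step, this gives
\[
\sg_r(M)=\emptyset\ ,\qquad \sg_c(M)=[-2,2]\setminus\sg_p(M)\ .
\]

{\em The real eigenvalues.} Let $Mz=\mu z$ with $\mu$ real and $z\neq0$. Then
$u=Rz$ satisfies $RTu=\mu u$, so $u=0$ by Lemma \ref{main}. Hence
$z\in\ker R$, and $\mu z=Tu=0$ gives $\mu=0$. Conversely,
$\ker R\subset\ker M$. Thus $0$ is the only possible real eigenvalue, and it is
an eigenvalue exactly when some $r_n$ vanishes, that is, when $|\hk+np|=|p|$
for some $n$. This proves claim 2.

\smallskip
{\em Classes that miss the disk.} Here every $r_n$ is positive. If $Mz=\mu z$
with $z\neq0$, then
\[
\mu\sum_{n\in\ZZ}r_n|z_n|^2=\langle TRz,Rz\rangle\ ,
\]
and the right side is real because $T$ is self-adjoint. So $\mu$ is real, which
the previous step rules out. Hence $\sg_p(M)=\emptyset$, and claim 1 follows.

\smallskip
{\em The symmetry.} The operator $M$ commutes with complex conjugation and
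anticommutes with $z_n\mapsto(-1)^nz_n$. Hence $\sg_p(M)$ is invariant under
$\mu\mapsto\bar{\mu}$ and under $\mu\mapsto-\mu$. $\Box$

\begin{remark}
{\em In \cite{Li00}, the equality $\sg_c(\LL_A)=C_B$ is stated without the
exception in claim 2. Under Definition \ref{parts} the exception cannot be
avoided. For example, if $p=(1,0)$ and $\hk=(0,1)$, then $r_0=0$, and $\LL_A$
annihilates the sequence supported at $n=0$. This zero eigenvalue is in fact
recorded in \cite[Theorem IV.1]{Li00}. Even in this case the range of $\LL_A$
is dense and not closed. Otherwise $TR$ would be onto, so $RT$, and hence $T$,
would be bounded below, contrary to $0\in\sg(T)$. The exceptional point thus
fails to be in the continuous spectrum only because $\LL_A$ is not injective.}
\end{remark}

\begin{remark}
{\em For completeness, we recall Li's argument for the Unstable Disk Theorem of
\cite{Li00} in the present notation. Along solutions of (\ref{LA}),
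\[
\frac{d}{dt}\langle z,Rz\rangle
=2\,\mathrm{Re}\left(ib\,\langle TRz,Rz\rangle\right)=0\ .
\]
If $\Sigma_{\hk}\cap\bar{D}_{|p|}=\emptyset$, then $\inf_nr_n>0$, and so
$\|z(t)\|^2\leq(\sup_nr_n/\inf_nr_n)\,\|z(0)\|^2$ for all real $t$.}
\end{remark}

\section{Conclusion}

We have proved Li's spectral theorem, with the necessary correction at zero,
from Weyl's theorem and the identity (\ref{key}). Weyl's theorem locates the
spectral band. The identity shows that the adjoint of $\LL_A$ has no imaginary
eigenvalues, and this one fact determines both the residual spectrum and the
embedded eigenvalues of $\LL_A$. It also shows that the nonzero purely
imaginary pairs allowed by the Hamiltonian symmetry never occur. The identity
depends on the exact formula $q_n=\xi_n^2+h^2$, and we make no claim for other
steady states.

\end{document}
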